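\documentclass[12pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,tikz,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Es}{\mathrm{Es}}
\newcommand{\capa}{\mathrm{cap}}

\begin{document}

\title[A short proof of the vertex-removal dichotomy]{A short proof of the vertex-removal dichotomy for harmonic measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cai, Kozma, Procaccia and Zhang showed that harmonic measure on $\Z^d$ is stable under the removal of a well-chosen vertex when $d=2$, and is not when $d\ge3$. We give a short proof of both statements. In the plane, we choose the vertex by a single rule and bound its price by the maximum principle and Harnack's inequality. In higher dimensions, a pigeonhole argument lets us use a counterexample of bounded width. This example also shows that the cheapest removal can cost a factor exponential in the size of the set, which is the optimal order. Finally, we give a short derivation of the exponential decay of the least positive value of harmonic measures.
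\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the hitting distribution of a finite subset of $\Z^d$, $d\ge2$, by a random walk coming from far away. Let $\PP_x$ be the law of the simple random walk $\{S_n\}_{n\ge0}$ started at $x$, and let $\tau_A:=\inf\{n\ge0:S_n\in A\}$. For a finite set $A$ and $y\in A$, the harmonic measure is
\begin{equation}\label{eq:H}
\HH_A(y):=\lim_{|x|\to\infty}\PP_x(S_{\tau_A}=y\mid\tau_A<\infty);
\end{equation}
the limit exists by \cite[Theorem 2.1.3]{L}. Shrinking $A$ makes it more likely that the walk enters $A$ at $y$, and no more likely that it enters $A$ at all. Hence
\begin{equation}\label{eq:mono}
\HH_A(y)\le\HH_{A'}(y)\qquad\text{whenever }y\in A'\subset A.
\end{equation}
We return to two questions studied by Cai, Kozma, Procaccia and Zhang \cite{CKPZ}.
\begin{itemize}
\item[\textbf{Q1}:] \textit{Is there always a vertex whose removal multiplies $\HH_A(y)$ by at most a constant?}
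\item[\textbf{Q2}:] \textit{Given the size of $A$, how small can a non-zero $\HH_A(y)$ be?}
\end{itemize}

\subsection{Vertex-removal stability}

Call $(A,y)$ \emph{admissible} if $2\le|A|<\infty$, $y\in A$ and $\HH_A(y)>0$. For such a pair, the \emph{price} of a vertex $z\in A\setminus\{y\}$ is
\[
\rho_{A,y}(z):=\frac{\HH_{A\setminus\{z\}}(y)}{\HH_A(y)}.
\]

\begin{definition}[\cite{CKPZ}]
The vertex-removal stability constant is
\[
\psi(\Z^d):=\sup_{(A,y)\text{ admissible}}\ \min_{z\in A\setminus\{y\}}\rho_{A,y}(z).
\]
\end{definition}

Our aim is a short proof of the main theorem of \cite{CKPZ}.

\begin{theorem}[{\cite[Theorem 1]{CKPZ}}]\label{thm1}
We have $\psi(\Z^2)<\infty$, and $\psi(\Z^d)=\infty$ for every $d\ge3$.
\end{theorem}

The only earlier proof we know is the original one, and we keep its two geometric ideas. In the plane, a vertex that does not disconnect its cluster can be bypassed locally. In higher dimensions, a set shaped like a Klein bottle has a shortcut behind each wall. The simplifications are as follows.

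For $d=2$, the proof in \cite{CKPZ} selects the vertex through four cases, using theorems on the connectivity of boundaries, and then estimates the prices of three types of vertices. We select the vertex from the geometry of $A\setminus\{y\}$ rather than that of $A$. A bypass is then allowed to run through $y$, and one rule covers all sets. The identity \eqref{eq:identity} and Harnack's inequality take the place of the last-exit decompositions, the comparisons of Green's functions and the logarithmic hitting estimates.

For $d\ge3$, the proof in \cite{CKPZ} needs a set in which every vertex is expensive, and analyzes it with the invariance principle and an exact formula for crossing a tube. We observe that boundedly many cheap vertices do no harm. So the junctions of the bottle need no attention, and its chamber can be squeezed into a sleeve of bounded width, where it suffices to force the walk along one path.

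The thinner example also gives a sharper result. Let $\psi_N(\Z^d)$ be defined like $\psi(\Z^d)$, with the restriction $|A|\le N$. The estimates in \cite[Section 4]{CKPZ} give $\psi_N(\Z^d)\ge\exp(cN^{1/(d-1)})$ for $d\ge3$ and large $N$.

\begin{theorem}\label{thm2}
For each $d\ge3$ there are $c,C>0$ such that $e^{cN}\le\psi_N(\Z^d)\le e^{CN}$ for all large $N$.
\end{theorem}

\subsection{Least positive value of harmonic measures}

For $n\ge2$, let $\mathcal M_n(\Z^d)$ be the infimum of $\HH_A(y)$ over admissible pairs with $|A|=n$. Calvert, Ganguly and Hammond \cite{CGH} proved that $\mathcal M_n(\Z^2)\ge e^{-Cn\log n}$ and conjectured that the logarithm is unnecessary. This was confirmed in \cite{CKPZ}, in all dimensions.

\begin{theorem}[{\cite[Theorems 2 and 3]{CKPZ}}]\label{thm3}
For each $d\ge2$ there are $c,C>0$ such that $e^{-Cn}\le\mathcal M_n(\Z^d)\le e^{-cn}$ for all $n\ge2$.
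\end{theorem}

We include a short proof, since this theorem gives the upper bound in Theorem \ref{thm2}. For $d\ge3$ our proof involves no removal argument. Cai, Procaccia and Zhang \cite{CPZ} later found the exact planar rate $\mathcal M_n(\Z^2)=(2+\sqrt3)^{-2n+\Theta(\sqrt n)}$. Our estimates do not give this rate, nor the value $\psi(\Z^2)=(2+\sqrt3)^2$ conjectured in \cite{CKPZ}.

Section \ref{sec:pre} fixes the notation and states the textbook facts that we use. The two halves of Theorem \ref{thm1} are proved in Sections \ref{sec:2d} and \ref{sec:3d}. Section \ref{sec:decay}, which is not needed for Theorem \ref{thm1}, completes the proofs of Theorems \ref{thm2} and \ref{thm3}. No result of \cite{CKPZ} is assumed.

\section{Preliminaries}\label{sec:pre}

\subsection{Notations for $\Z^d$}

\begin{itemize}
\item \textbf{Coordinates:} The origin is $\bm0$, the standard basis is $e_1,\dots,e_d$, and $x_j$ is the $j$-th coordinate of $x$. The $\ell^1$, $\ell^2$ and $\ell^\infty$ norms are $\|\cdot\|$, $|\cdot|$ and $|\cdot|_\infty$.
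\item \textbf{Neighborhoods:} $N(x):=\{v:\|v-x\|=1\}$ and $N_*(x):=\{v:|v-x|_\infty=1\}$. In $\Z^2$, the set $N_*(x)$ is a cycle of length $8$.
\item \textbf{Paths and clusters:} A path steps from each vertex $x$ to a vertex of $N(x)$, and clusters are the corresponding connected components. Using $N_*$ instead gives $*$-adjacency, $*$-connectivity and $*$-clusters.
\item \textbf{Boundary:} $\partial D$ is the set of vertices of $D^c$ with a neighbor in $D$.
\item \textbf{Constants:} All constants are positive and depend only on $d$. Those without a subscript may change from line to line.
\end{itemize}

\subsection{Random walk}

Let $\tau_A^+:=\inf\{n\ge1:S_n\in A\}$ and $\tau_x:=\tau_{\{x\}}$. Recall that $\HH_A(y)>0$ exactly when $y$ lies in the infinite cluster of $(A\setminus\{y\})^c$.

\smallskip
\textbf{Harmonic functions on $\Z^2$:} For disjoint sets $D$ and $D'$, the function $f(x)=\PP_x(\tau_D<\tau_{D'})$ is harmonic off $D\cup D'$ and superharmonic off $D'$. Consequently,
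\begin{equation}\label{eq:step}
f(x)\ge4^{-s}f(x')\quad\text{if a path of length $s$ avoiding $D'$ joins $x$ to $x'$.}
\end{equation}

We use Harnack's inequality in the form of \cite[Theorem 6.3.9]{LL}. Let $O\subset\mathbb R^2$ be open and connected, and let $Q\subset O$ be compact. There is a constant $C(O,Q)$ such that, for all large integers $R$, every $f\ge0$ that is harmonic on $RO\cap\Z^2$ satisfies $f(x)\le C(O,Q)f(x')$ for $x,x'\in RQ\cap\Z^2$.

\begin{lemma}\label{lem:harnack}
Let $\Gamma_R:=\{x\in\Z^2:R/3\le|x|_\infty\le2R/3\}$. There is $C_1$ such that, for every integer $R\ge2$ and every $f\ge0$ harmonic on $\{0<|x|_\infty<R\}$,
\[
\max_{\Gamma_R}f\le C_1\min_{\Gamma_R}f.
\]
\end{lemma}

\begin{proof}
For large $R$ this is Harnack's inequality. For each of the finitely many remaining $R$, the set $\Gamma_R$ is finite and connected, and the values of $f$ at adjacent vertices of $\Gamma_R$ differ by a factor of at most $4$.
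\end{proof}

\textbf{Escape probabilities for $d\ge3$:} Put $\Es_A(y):=\PP_y(\tau_A^+=\infty)$ and $\capa(A):=\sum_{y\in A}\Es_A(y)$. By \cite[Section 2.2]{L},
\begin{equation}\label{eq:cap}
\HH_A(y)=\frac{\Es_A(y)}{\capa(A)},\qquad\text{and}\qquad\capa(A')\le\capa(A)\le|A|\ \text{ for }A'\subset A.
\end{equation}
The Green's function satisfies $G(x,a)\le C(1+|x-a|)^{2-d}$ \cite[Theorem 1.5.4]{L}, so
\begin{equation}\label{eq:hit}
\PP_x(\tau_A<\infty)\le\sum_{a\in A}\frac{C_2}{1+|x-a|}.
\end{equation}

\begin{lemma}\label{lem:half}
Let $d\ge3$, let $A$ be finite and non-empty, and suppose that $x_j>\max_{a\in A}a_j$ for some $j$. Then $\PP_x(\tau_A=\infty)\ge c/|A|$.
\end{lemma}

\begin{proof}
Let $s:=\lceil2C_2|A|\rceil$. By gambler's ruin, the $j$-th coordinate of the walk reaches $x_j+s$ before $x_j-1$ with probability $1/(s+1)$. The walk has then avoided $A$ and is at distance more than $s$ from it. By \eqref{eq:hit}, it avoids $A$ forever with conditional probability at least $1/2$.
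\end{proof}

\section{Vertex-removal stability for $\Z^2$}\label{sec:2d}

We find the vertex to remove in Section \ref{sub:marginal}, give a criterion for a bounded price in Section \ref{sub:price}, and verify it in Section \ref{sub:proof}.

\subsection{Existence of a marginal vertex}\label{sub:marginal}

The following definition and lemma are variants of \cite[Definition 2 and Lemmas 3.1--3.3]{CKPZ}.

\begin{definition}
A vertex $z$ of $B\subset\Z^2$ is \emph{marginal in $B$} if any two vertices of $N(z)$ that are joined by a path in $B^c$ are also joined by a path in $N_*(z)\setminus B$.
\end{definition}

\begin{lemma}\label{lem:marginal}
Every finite, non-empty $B\subset\Z^2$ has a marginal vertex.
\end{lemma}

\begin{proof}
Let $D$ be a $*$-cluster of $B$. Choose $z\in D$ such that $D\setminus\{z\}$ is $*$-connected or empty; when $|D|\ge2$, a leaf of a spanning tree will do.

Suppose that distinct $v,v'\in N(z)$ are joined by a self-avoiding path in $B^c$. Together with the edges $v'z$ and $zv$, this path forms a simple closed polygon $J$ with $J\cap B=\{z\}$. The segment between two $*$-adjacent vertices of $B$ is a lattice edge or a diagonal of a unit square, so it can meet $J$ only at $z$. Hence $D\setminus\{z\}$ lies on one side of $J$.

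The vertices $v,v'$ cut the cycle $N_*(z)$ into two arcs. Suppose that both arcs meet $B$, say at $a$ and $a'$. The segments $za$ and $za'$ leave $z$ on opposite sides of $J$ and do not meet $J$ again. This is impossible, since $a,a'\in D\setminus\{z\}$. So one of the arcs avoids $B$.
\end{proof}

\subsection{An upper bound for the price of removing a vertex}\label{sub:price}

Let $(A,y)$ be admissible in $\Z^2$ and let $z\in A\setminus\{y\}$. All hitting times below are finite by recurrence. Define
\[
u(x):=\PP_x(S_{\tau_A}=y),\quad
\tilde u(x):=\PP_x(S_{\tau_{A\setminus\{z\}}}=y),\quad
q(x):=\PP_x(S_{\tau_A}\ne z),
\]
and let $m:=\tilde u(z)$. The strong Markov property at $\tau_A$ gives
\begin{equation}\label{eq:identity}
\tilde u=u+m(1-q).
\end{equation}
In particular,
\begin{equation}\label{eq:key}
\tilde u(v)\ge m\quad\Longrightarrow\quad u(v)\ge m\,q(v).
\end{equation}

\begin{lemma}\label{lem:price}
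Suppose that $\Gamma\subset\Z^2$ and $M>0$ satisfy the following:
\begin{enumerate}
\item[(a)] when $|x|$ is large, every path from $x$ to $z$ in $A^c\cup\{z\}$ meets $\Gamma$;
\item[(b)] $u\ge m/M$ on $\Gamma$.
\end{enumerate}
Then $\rho_{A,y}(z)\le1+M$.
\end{lemma}

\begin{proof}
For large $|x|$, the strong Markov property, (b) and (a) give
\[
Mu(x)\ge m\,\PP_x(\tau_\Gamma\le\tau_A)\ge m(1-q(x)).
\]
Thus $\tilde u(x)\le(1+M)u(x)$ by \eqref{eq:identity}. Let $|x|\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1} for $\Z^2$}\label{sub:proof}

Let $(A,y)$ be admissible, and let $z$ be any marginal vertex of
\[
B:=A\setminus\{y\}.
\]
Translate so that $z=\bm0$. Let $w\in A\setminus\{z\}$ minimize $|w|_\infty$, and put $R:=|w|_\infty$. If $m=0$, the price of $z$ is $1$ by \eqref{eq:identity}. So we assume $m>0$ and check the hypotheses of Lemma \ref{lem:price}.

\smallskip
\textbf{When $R=1$:} Let $\Omega:=\{u>0\}$, which is the cluster of $y$ in $B^c$, and take $\Gamma:=N(z)\cap\Omega$. Since $\HH_A(y)>0$, every distant $x$ belongs to $\Omega$. A path from $x$ in $A^c\cup\{z\}$ stays in $\Omega$ until it first steps to $z$. This gives (a).

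As $\tilde u$ is harmonic at $z$, some $v\in N(z)$ has $\tilde u(v)\ge m$. This vertex is at most four steps from $w$ along the cycle $N_*(z)$, and $q(w)=1$. So $q(v)\ge4^{-4}$ by \eqref{eq:step} with $D'=\{z\}$. Now \eqref{eq:key} gives $u(v)\ge4^{-4}m$, and in particular $v\in\Gamma$.

Every $v'\in\Gamma$ is joined to $v$ in $B^c$. Since $z$ is marginal, it is joined to $v$ by an arc of $N_*(z)$ that avoids $B$, and this arc has length at most $6$. By \eqref{eq:step} with $D'=B$, we get $u(v')\ge4^{-10}m$. So (b) holds with $M=4^{10}$.

\smallskip
\textbf{When $R\ge2$:} Take $\Gamma:=\Gamma_R$. It contains the square $\{|x|_\infty=\lceil R/2\rceil\}$, which gives (a). Since $\tilde u$ is harmonic inside this square, the maximum principle provides $v\in\Gamma$ with $\tilde u(v)\ge m$.

Obtain $a$ from $w/2$ by rounding both coordinates toward zero, and let $a':=w-a$. Then $|a|_\infty=\lfloor R/2\rfloor$ and $|a'|_\infty=\lceil R/2\rceil$, so $a,a'\in\Gamma$. The lattice symmetry $x\mapsto w-x$ exchanges $z$ with $w$ and $a$ with $a'$. Therefore
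\[
q(a)+q(a')\ge\PP_a(\tau_w<\tau_z)+\PP_{a'}(\tau_w<\tau_z)=\PP_a(\tau_w<\tau_z)+\PP_a(\tau_z<\tau_w)=1,
\]
and so $\max_\Gamma q\ge1/2$. Lemma \ref{lem:harnack} applies to both $u$ and $q$. With \eqref{eq:key}, it yields
\[
\min_\Gamma u\ge\frac{u(v)}{C_1}\ge\frac{m\,q(v)}{C_1}\ge\frac{m}{2C_1^2}.
\]
So (b) holds with $M=2C_1^2$.

\smallskip
We conclude that $\psi(\Z^2)\le1+\max\{4^{10},2C_1^2\}$. \qed

\begin{remark}
It matters that $z$ is marginal in $A\setminus\{y\}$. A vertex that is marginal in $A$ can have an arbitrarily large price, as shown in \cite[Remark 3.7]{CKPZ}. Our use of \eqref{eq:key} is the counterpart of the maximization of a Green's function in \cite[Lemma 3.6]{CKPZ}.
\end{remark}

\section{Absence of vertex-removal stability for $\Z^d$ ($d\ge3$)}\label{sec:3d}

Throughout this section $d\ge3$. It suffices to find sets in which all but boundedly many vertices are expensive.

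\begin{proposition}\label{prop}
There are an integer $k=k(d)$, constants $c_1,C_3$ and admissible pairs $(K_n,y)$, $n\ge1$, such that $n\le|K_n|\le C_3n$ and fewer than $k$ vertices $z\in K_n\setminus\{y\}$ violate the inequality
\begin{equation}\label{eq:expensive}
\rho_{K_n,y}(z)\ge c_12^n.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm1} for $d\ge3$ assuming Proposition \ref{prop}]
Let $n>k$ and $A_0:=K_n$. For $0\le i<k$, obtain $A_{i+1}$ from $A_i$ by removing a vertex that minimizes $\rho_{A_i,y}$. Each of the pairs $(A_i,y)$, $i<k$, is admissible by \eqref{eq:mono}. At least one of the $k$ removed vertices, say $z$, satisfies \eqref{eq:expensive}. Since $A_k\subset K_n\setminus\{z\}$, \eqref{eq:mono} gives
\[
\prod_{i=0}^{k-1}\min_{A_i\setminus\{y\}}\rho_{A_i,y}=\frac{\HH_{A_k}(y)}{\HH_{K_n}(y)}\ge\rho_{K_n,y}(z)\ge c_12^n.
\]
Considering the largest factor, we obtain
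\begin{equation}\label{eq:growth}
\psi(\Z^d)\ge\psi_{|K_n|}(\Z^d)\ge(c_12^n)^{1/k}.
\end{equation}
Now let $n\to\infty$.
\end{proof}

We build $K_n$ in three steps (see Figure \ref{fig}). Write $r(x):=|x_2|+\dots+|x_d|$ for the distance from the first axis. A \emph{slice} is a set on which $x_1$ is fixed.
\begin{enumerate}
\item[Step 1:] Let $y:=2e_2$. Let $(\eta_0,\dots,\eta_\ell)$ be the path that runs straight from $y$ to $2e_2-ne_1$, then to $-ne_1$, and then to $(n+1)e_1$. Its length is $\ell=3n+3$. The \emph{tunnel} is $T:=\{\eta_1,\dots,\eta_{\ell-1}\}$.
\item[Step 2:] The \emph{sleeve} is $U:=\{x:1\le x_1\le n,\ r(x)\in\{2,3\}\}$.
\item[Step 3:] Let $K_n:=\partial(T\cup U)\setminus\{\eta_\ell\}$.
\end{enumerate}

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.55]
\fill[cyan!20] (0.6,1.6) rectangle (6.4,3.4);
\fill[cyan!20] (0.6,-3.4) rectangle (6.4,-1.6);
\draw[step=1cm,blue,thin,dotted] (-8,-5) grid (9,5);
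\draw[magenta,very thick,->] (0,2)--(-6,2)--(-6,0)--(7,0);
\foreach \a in {1,...,6}{\foreach \b in {-4,-1,1,4}{\fill (\a,\b) circle (4pt);}}
\foreach \a in {-6,...,-1}{\foreach \b in {-1,3}{\fill (\a,\b) circle (4pt);}}
\foreach \a in {-5,...,-1}{\fill (\a,1) circle (4pt);}
\foreach \b in {0,1,2}{\fill (-7,\b) circle (4pt);}
\foreach \b in {-3,-2,-1,1,3}{\draw[fill=white] (0,\b) circle (4pt);}
\foreach \b in {-3,-2,2,3}{\draw[fill=white] (7,\b) circle (4pt);}
\fill[red] (0,2) circle (5pt);
\node at (-0.45,2.45) {$y$};
\node at (7.7,0) {$\eta_\ell$};
\node at (3.5,2.5) {$U$};
\node at (3.5,-2.5) {$U$};
\end{tikzpicture}
\caption{The section of $K_6$ by the plane of $e_1$ and $e_2$. The pink path is $\eta$. The two shaded strips are joined outside this plane. Hollow dots are among the exceptions allowed in Proposition \ref{prop}.}\label{fig}
\end{figure}

\begin{remark}\label{rem:obs}
We record three properties of this construction.
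\begin{enumerate}
\item In $\{x_1<0\}$, the set $K_n$ coincides with $\partial T$. The rest of $K_n$ is the union of
\begin{gather*}
\{x_1=0,\ r\in\{1,2,3\}\},\qquad\{1\le x_1\le n,\ r\in\{1,4\}\},\\
\{x_1=n+1,\ r\in\{2,3\}\}.
\end{gather*}
Thus $y\in K_n$ and $n\le|K_n|\le C_3n$. Every $x\in K_n$ has $x_1\le n+1$ and $x_3\le4$.

\item The neighbors of $y$ outside $K_n$ are $\eta_1$ and $y+e_1\in U$. We have $\partial U\subset K_n$. For $1\le t<\ell$, every neighbor of $\eta_t$ other than $\eta_{t\pm1}$ belongs to $K_n$.

\item Each slice of $U$ is connected. To see this, ignore the first coordinate. For orthogonal $e,f\in\{\pm e_2,\dots,\pm e_d\}$, the path $2e,\,2e+f,\,e+f,\,e+2f,\,2f$ stays in the slice. Since $d\ge3$, these paths cover $\{r=2\}$ and their union is connected. Finally, every vertex with $r=3$ has a neighbor with $r=2$.
\end{enumerate}
\end{remark}

The next lemma says that each step through the tunnel costs a factor of at least $d$.

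\begin{lemma}\label{lem:tunnel}
Let $p_t:=\PP_y(\tau_{\eta_t}<\tau^+_{K_n})$. Then $\Es_{K_n}(y)\le d^{-(\ell-t)}p_t$ for $1\le t\le\ell$.
\end{lemma}

\begin{proof}
By Remark \ref{rem:obs}(2), as long as the walk from $y$ has not returned to $K_n$, it is either confined to the finite set $U$, or it moves back and forth along $\eta$ until it reaches $\eta_\ell$. Hence $\Es_{K_n}(y)\le p_\ell$. For $1\le t<\ell$, in order to reach $\eta_{t+1}$ the walk must first visit $\eta_t$, and its next step must be to $\eta_{t-1}$ or $\eta_{t+1}$. Hence $p_{t+1}\le p_t/d$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Let $K\subset K_n$. Suppose that a path of length $s$ starts at $v$, avoids $K$ after time $0$, and ends in $\{x_1\ge n+2\}\cup\{x_3\ge5\}$. Forcing the walk along this path and applying Lemma \ref{lem:half} to $K_n$, we get
\begin{equation}\label{eq:force}
\PP_v(\tau_K^+=\infty)\ge cn^{-1}(2d)^{-s}.
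\end{equation}
Applied to $\eta$ extended by one step in the direction $e_1$, this shows that $\Es_{K_n}(y)>0$. So $(K_n,y)$ is admissible. We claim that every $z\in K_n$ with $z_1\notin\{0,n+1\}$ satisfies
\begin{equation}\label{eq:claim}
\Es_{K_n\setminus\{z\}}(y)\ge cn^{-1}d^{\,n}\,\Es_{K_n}(y).
\end{equation}

\textbf{When $z_1<0$:} The walk can leave the tunnel early. Indeed, $z$ is adjacent to some $\eta_t\in T$ whose first coordinate is at most $0$, so that $\ell-t\ge n$. By reflection we may assume $z_3\ge0$. Since $T\subset\{x_3=0\}$ and $z\notin T$, no vertex $z+je_3$ with $j\ge1$ is adjacent to $T$, and so none belongs to $K_n$. Apply \eqref{eq:force} to the path $\eta_t,z,z+e_3,\dots,z+5e_3$. By the strong Markov property and Lemma \ref{lem:tunnel},
\[
\Es_{K_n\setminus\{z\}}(y)\ge cn^{-1}p_t\ge cn^{-1}d^{\,n}\,\Es_{K_n}(y).
\]

\textbf{When $1\le z_1\le n$:} The walk can take a shortcut through the sleeve. Since $r(z)\in\{1,4\}$, the vertex $z$ has neighbors $a$ and $b$ in its own slice with $a\in U$ and $r(b)\in\{0,5\}$. Start at $y$ and step to $y+e_1$. By Remark \ref{rem:obs}(3), at most $C$ steps in the first slice of $U$ lead to $(1,a_2,\dots,a_d)$. Continue in the direction $e_1$ to $a$, step to $z$ and then to $b$, and continue in the direction $e_1$ until $x_1=n+2$. This path has length at most $n+C$, and it avoids $K_n\setminus\{z\}$ after time $0$ by Remark \ref{rem:obs}(1). So \eqref{eq:force} gives
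\[
\Es_{K_n\setminus\{z\}}(y)\ge cn^{-1}(2d)^{-n}\ge cn^{-1}d^{-2n}.
\]
On the other hand, $\Es_{K_n}(y)\le d^{-3n}$ by Lemma \ref{lem:tunnel} with $t=1$. This proves \eqref{eq:claim}.

\smallskip
By \eqref{eq:cap}, the bound \eqref{eq:claim} implies $\rho_{K_n,y}(z)\ge cn^{-1}d^{\,n}\ge c_12^n$. The number of vertices of $K_n$ with $z_1\in\{0,n+1\}$ depends only on $d$, so the proof is complete.
\end{proof}

\section{Exponential decay of the least positive value}\label{sec:decay}

For $d\ge3$, we will find a nearby point from which the walk escapes easily, and reach it by a short path. The path comes from the following lemma. Detours along $*$-boundaries are a standard device, based on \cite[Lemma 2.23]{K} and used in this setting in \cite{CGH,CKPZ}. The parity argument in our proof is adapted from Tim\'ar \cite{T}.

\begin{lemma}\label{lem:path}
Let $B\subset\Z^d$ be finite. If $x$ and $y$ are joined by a path in $B^c$, then they are joined by a self-avoiding path in $B^c$ of length at most $\|x-y\|+3^d|B|$.
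\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm3} assuming Lemma \ref{lem:path}]
Let $(A,y)$ be admissible with $|A|=n$. If $d=2$, removing a cheapest vertex $n-1$ times gives $\HH_A(y)\ge\psi(\Z^2)^{-(n-1)}$, as in \cite{CKPZ}.

Suppose that $d\ge3$, and consider the box $\Lambda:=\{x:|x-y|_\infty\le R\}$ for an integer $R\ge1$. For any $a$, splitting according to whether $|x-a|_\infty\le R$ gives
\[
\sum_{x\in\Lambda}\frac1{1+|x-a|}\le C\sum_{j=0}^R(1+j)^{d-2}+\frac{|\Lambda|}R\le\frac{C|\Lambda|}R.
\]
By \eqref{eq:hit}, the average of $\PP_x(\tau_A<\infty)$ over $\Lambda$ is at most $Cn/R$. Taking $R$ to be a large constant multiple of $n$, we find $x$ with $\|x-y\|\le Cn$ and $\PP_x(\tau_A=\infty)\ge1/2$. Both $x$ and $y$ lie in the infinite cluster of $B^c$, where $B:=A\setminus\{y\}$. Forcing the walk along the path from Lemma \ref{lem:path} gives $\Es_A(y)\ge\frac12(2d)^{-Cn}$. The lower bound now follows from \eqref{eq:cap}.

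For the upper bound, let $d\ge2$. The two ends of a segment have equal harmonic measure, so $\mathcal M_n(\Z^d)\le1/2$, and we may assume that $n$ is large. We use a straight tube, as in \cite{CKPZ}. Let $s:=\lfloor n/(2d)\rfloor-1$. The set
\[
\{\bm0\}\cup\big(\partial\{\bm0,e_1,\dots,se_1\}\setminus\{(s+1)e_1\}\big)
\]
has at most $n$ vertices. Add vertices $-2e_1,-3e_1,\dots$ to obtain a set $A$ of size $n$. For distant $x$, put $h:=\PP_x(\tau_{se_1}<\tau_A)$. The argument of Lemma \ref{lem:tunnel} gives $\PP_x(\tau_A=\tau_{\bm0}<\infty)\le d^{-s}h$, while one step from $se_1$ shows that $\PP_x(\tau_A<\infty)\ge h/2$. Hence $0<\HH_A(\bm0)\le2d^{-s}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:path}]
Let $\gamma$ be a path of length $\|x-y\|$ from $y$ to $x$ in $\Z^d$. Put
\[
F:=\Big(\gamma\cup\bigcup_{b\in B}N_*(b)\Big)\setminus B,
\]
and let $W$ be the cluster of $y$ in $F$. Since $|F|\le\|x-y\|+1+3^d|B|$, it suffices to show that $x\in W$.

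Let $E$ be the set of edges between $W$ and $B$. An edge inside $F\cup B$ belongs to $E$ if and only if exactly one of its ends is in $W$. A unit square either misses $B$ or lies in $F\cup B$, and in both cases it has an even number of edges in $E$. Every closed path in $\Z^d$ is a sum of unit squares modulo $2$, so it traverses $E$ an even number of times. The given path from $x$ to $y$ in $B^c$ never traverses $E$. Therefore $\gamma$ traverses $E$ an even number of times. As $\gamma$ lies in $F\cup B$ and starts in $W$, it ends in $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The lower bound follows from \eqref{eq:growth} with $n=\lfloor N/C_3\rfloor$. For the upper bound, Theorem \ref{thm3} gives $\rho_{A,y}(z)\le1/\HH_A(y)\le e^{C|A|}$.
\end{proof}

\end{document}
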